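# Lotka–Volterra competition under random switching: critical invasion rates and refuges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two Lotka–Volterra competitors whose environment switches at random among finitely many states. Under a nondegeneracy assumption, we classify their long-term behavior for all values of the invasion rates, zero included. We find the exact tail exponent of the stationary law in the persistent case and a skew Brownian scaling limit in the critical case. For two environments favorable to the same species no assumption is needed, and this completes the theorem of Benaïm and Lobry. For three such environments, the signs of the invasion rates no longer determine the outcome.

**MSC:** 60J25; 60F17; 92D25

**Keywords:** Population dynamics, Persistence, Piecewise deterministic processes, Null recurrence, Arcsine law

## 1 Introduction

Coexistence of two competitors is usually decided by an invasion test. One lets each species settle alone, introduces the other at low density, and computes the mean growth rate of the newcomer. The test is silent when a rate is zero, as happens at the transitions between regimes. It is also local: it describes a rare species without saying whether that species can ever become rare. This paper deals with both points for Lotka–Volterra competition in a randomly switching environment.

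An *environment* is a list $(a,b,c,d,\alpha,\beta)$ of positive numbers. It defines the vector field
$$F(x,y)=\big(xf(x,y),\,yg(x,y)\big),\qquad f=\alpha(1-ax-by),\quad g=\beta(1-cx-dy),$$
where $x,y$ are the abundances of the two species. It is *favorable to $x$* if $a<c$ and $b<d$. The phase portraits are classical (see [17, Section 3.3] and [7]).

**Proposition 1.1.** *Orbits of $F$ in the open quadrant behave as follows.*

- **(P1)** *If $a\le c$ and $b\le d$, not both with equality, they converge to $(1/a,0)$. If the inequalities are reversed, they converge to $(0,1/d)$.*
- **(P2)** *If $a>c$ and $b<d$, they converge to the unique interior equilibrium.*
- **(P3)** *If $a<c$ and $b>d$, there is an interior saddle, and its stable manifold is the graph of an increasing bijection of $(0,\infty)$. The limit is $(1/a,0)$ below this graph and $(0,1/d)$ above it.*
- **(P4)** *If $a=c$ and $b=d$, the points of each curve $y=kx^{\beta/\alpha}$ converge to the equilibrium where it meets the line $ax+by=1$.*

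Benaïm and Lobry [7] studied Markov switching between two environments favorable to $x$. They proved that, when the invasion rates $\Lambda_x,\Lambda_y$ are both nonzero, their signs decide between persistence, extinction of $x$, extinction of $y$, and extinction of a random species. Malrieu and Zitt [24] described the curves of jump rates on which an invasion rate vanishes. Benaïm, Hurth and Strickler [5] removed a genericity assumption from the exponential ergodicity statement of [7]. Other pairs of environments are considered in [9, 23]. The general persistence and extinction theorems of Benaïm [4] and of Hening and Sabharwal [16] allow any finite number of environments, under strict sign conditions and accessibility assumptions.

Less is known about zero rates. Nguyen and Strickler [26] prove extinction in time average for several critical models, by comparing growth rates in the interior with those on the boundary. No such comparison is apparent here, since $y$ depresses $x$ and benefits from doing so. To our knowledge, the five sign patterns that contain a zero have not been treated for the model of [7].

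Two further questions are left open in [7]. When both rates are negative, it gives only a sufficient condition for $x$ to be at risk from every initial state. When both are positive, it shows that some negative moment of the stationary law is finite, without identifying which ones. We answer these questions too.

### 1.1 Model, notation and presentation of main results

Let $(a_i,b_i,c_i,d_i,\alpha_i,\beta_i)_{i\in E}$ be a finite family of environments, with fields $F_i=(xf_i,yg_i)$. They need not be favorable to either species. Let $(I_t)$ be an irreducible Markov chain on $E$ with jump rates $\lambda_{ij}$, and set
$$(\dot X_t,\dot Y_t)=F_{I_t}(X_t,Y_t),\qquad Z_t=(X_t,Y_t,I_t),\qquad \Pi_t=\frac1t\int_0^t\delta_{Z_r}\,dr .$$
For small $\eta>0$, the set $K=\{(x,y)\in\mathbb R_+^2:\eta\le x+y\le 1/\eta\}$ is positively invariant and absorbs all nonzero trajectories. Put $K_+=K\cap\{xy>0\}$ and $M_+=K_+\times E$. We write $P_t$ for the semigroup of $Z$.

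The process has a unique invariant probability $\mu$ on the positive $x$-axis and a unique one $\hat\mu$ on the positive $y$-axis. The *invasion rates* are
$$\Lambda_y=\int g_i(x,0)\,d\mu(x,i),\qquad \Lambda_x=\int f_i(0,y)\,d\hat\mu(y,i).$$

For a probability vector $s$ on $E$, the *averaged field* $F_s=\sum s_iF_i=(xf_s,yg_s)$ comes from an environment $(a_s,\dots,\beta_s)$. A path is *admissible* if it follows finitely many averaged fields in succession. For $m\in K_+$, let $R(m)$ be the closure of the set of points reached from $m$ by admissible paths.

We say that species $h\in\{x,y\}$ *has a refuge* if $R(m)\cap\{h=0\}=\emptyset$ for some $m\in K_+$. In words, from some initial state no sequence of environments can make it arbitrarily rare. This property does not involve the jump rates. Set
$$\Lambda_*=\min\{\Lambda_h: h\text{ has no refuge}\},\qquad \min\emptyset=+\infty .$$

We use two nondegeneracy assumptions.

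- **(H1)** $a_i\ne c_i$ for some $i$, and $b_j\neq d_j$ for some $j$.
- **(H2)** The Lie algebra generated by the $F_i$ has rank two throughout the open quadrant.

By the orbit theorem for analytic fields [19], (H2) fails only if the $F_i$ have a common zero or a common invariant curve there. Our results are as follows.

**(i)** Under (H1) and (H2), if both rates are negative or $\Lambda_*<0$, one species dies out almost surely (Theorem 3.1).

**(ii)** In all other cases there is exactly one recurrent class in $M_+$. Almost surely, either the process enters it or a species with negative rate dies out (Theorem 4.1).

- **(a)** If $\Lambda_*>0$, the class is positive recurrent. For a species $h$ without refuge, $h^{-\theta}$ is integrable exactly when $\theta$ is below an exponent $\theta_h$ defined on the boundary. When $\theta_h<\infty$, the stationary mass of $\{h\le\varepsilon\}$ is of exact order $\varepsilon^{\theta_h}$ (Theorem 4.2).
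- **(b)** If $\Lambda_*=0$, the class is null recurrent. The rescaled log-abundances are described by a skew Brownian motion, and the time up to $t$ during which both species are abundant is of order $\sqrt t$ (Theorem 5.1).

**(iii)** For any two environments favorable to $x$ and any jump rates, the following table holds without further assumption (Corollary 6.1). All nine cases occur. The four corners are due to [7].

| | $\Lambda_y>0$ | $\Lambda_y=0$ | $\Lambda_y<0$ |
|---|---|---|---|
| $\Lambda_x>0$ | positive recurrence | null recurrence, $\Pi_t\to\mu$ | $y$ dies out |
| $\Lambda_x=0$ | null recurrence, $\Pi_t\to\hat\mu$ | null recurrence, $\Pi_t$ diverges | $y$ dies out |
| $\Lambda_x<0$ | $x$ dies out | $x$ dies out | one species dies out |

In the last case, we give an explicit necessary and sufficient condition for $x$ to die out with positive probability from every initial state.

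**(iv)** The table is false for three environments favorable to $x$. One can have $\Lambda_x<0<\Lambda_y$ and almost sure coexistence from an open set of initial states (Section 6.2).

Several ideas are borrowed. The zero–one argument of Section 3 comes from [7], and the construction of an accessible equilibrium adapts [5, Lemma 3.4]. The use of correctors and moment Lyapunov exponents near an invariant set goes back to Baxendale and Stroock [3]. Prodhomme and Strickler [27] use such an exponent to study negative moments in a switched epidemic model. Intermittency and arcsine laws are known for maps with neutral fixed points [8, 11, 15], and skew Brownian limits arise in homogenization with an interface [13].

Section 2 collects properties of the invasion rates and of refuges. Sections 3, 4 and 5 treat extinction, persistence and the critical case. Section 6 contains the application to two environments and the counterexamples. The propositions of Section 2 are proved in Section 7.

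## 2 Invasion rates

Every statement about $y$ has a mirror image for $x$, which we use without comment. From now on, $c$ and $C$ without index denote positive constants that may change from line to line.

For $\varphi$ of class $C^1$ on $M_+$, set
$$\mathcal L\varphi(m,i)=F_i(m)\cdot\nabla\varphi(m,i)+\sum_j\lambda_{ij}\big(\varphi(m,j)-\varphi(m,i)\big),$$
$$\mathcal Q\varphi(m,i)=\sum_j\lambda_{ij}\big(\varphi(m,j)-\varphi(m,i)\big)^2 .$$
Since $\log X_t$ and $\log Y_t$ have bounded derivatives,
$$N^\varphi_t=\varphi(Z_t)-\varphi(Z_0)-\int_0^t\mathcal L\varphi(Z_r)\,dr$$
is a martingale with bracket $\int_0^t\mathcal Q\varphi(Z_r)\,dr$. It is almost surely $o(t)$ if $\mathcal Q\varphi$ is bounded. For a convex $C^1$ function $\Theta$,
$$\mathcal L\,\Theta(\varphi)\ge\Theta'(\varphi)\,\mathcal L\varphi . \tag{2.1}$$
The inequality is reversed for concave functions, and both versions extend to functions of several variables.

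### 2.1 The process on an axis

Let $\dot\xi=\xi f_{I}(\xi,0)$ on $D=[\eta/2,1/\eta]$. Denote by $\mathcal L^0$ the generator of $(\xi_t,I_t)$, and put $g^0(x,i)=g_i(x,0)$.

**Proposition 2.1.** *Assume (H1).*

*(i) The process $(\xi_t,I_t)$ has a unique invariant probability $\mu$. For each $C^1$ function $\varphi$ on $D\times E$, the equation $\mathcal L^0\psi_\varphi=\mu(\varphi)-\varphi$ has a $C^1$ solution.*

*(ii) Let $\psi=\psi_{g^0}$ and $\sigma_y=\mu(\mathcal Q\psi)^{1/2}$. If $\Lambda_y=0$, then $\sigma_y>0$.*

*(iii) If $\Lambda_y\ge0$, then $a_s>c_s$ for some $s$. If $\Lambda_y<0$, then $a_s<c_s$ for some $s$.*

**Proposition 2.2.** *For $\theta\geq0$, the limit*
$$\kappa_y(\theta)=\lim_{t\to\infty}\frac1t\log\mathbb E\exp\Big(-\theta\int_0^tg^0(\xi_r,I_r)\,dr\Big)$$
*exists and does not depend on the initial state. There is a positive $C^1$ function $e_\theta$ on $D\times E$ with*
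$$\mathcal L^0e_\theta-\theta g^0e_\theta=\kappa_y(\theta)e_\theta .$$
*Suppose $\Lambda_y>0$. Then $\kappa_y<0$ on an interval $(0,\theta_y)$, where either $\theta_y=\infty$ or $\kappa_y(\theta_y)=0$. Moreover, $\theta_y<\infty$ if and only if $a_s<c_s$ for some $s$.*

### 2.2 Accessibility and refuges

We use the following standard facts [6, Section 3]. On a bounded time interval, $(X,Y)$ follows any admissible path from its starting point arbitrarily closely with positive probability, and the final value of $I$ may be prescribed. The probabilities of being in an open set at time $t$, and of ever hitting it, are lower semicontinuous in the starting point. Finally, $m'\in R(m)$ implies $R(m')\subset R(m)$.

**Proposition 2.3.** *If one environment is favorable to $x$ and the $a_i$ are not all equal, then (H1) and (H2) hold.*

When $E=\{0,1\}$, identify $s$ with the weight of environment $1$, and put
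$$\mathcal I=\{s:a_s>c_s\},\qquad \mathcal J=\{s:b_s>d_s\}.$$

**Proposition 2.4.** *Consider two environments favorable to $x$, with $\mathcal J\ne\emptyset$. Then $x$ has a refuge if and only if*
$$\rho:=\inf_{s\in\mathcal J}\frac{c_s-a_s}{b_s-d_s}>0 .$$

**Remark 1.** After multiplication by $\alpha_s\beta_s$, the numerator and denominator are polynomials of degree at most two. Their roots are simple when $\mathcal I$, respectively $\mathcal J$, is nonempty. Hence $\rho>0$ is equivalent to $\mathcal I\cap\mathcal J=\emptyset$, with one exception: if $c_s-a_s$ has a double root in $\overline{\mathcal J}$, then $\mathcal I=\emptyset$ and $\rho=0$.

### 2.3 Estimates near the extinction set

Assume (H1). Fix a small $\varepsilon_0<\eta/2$, so that the strips $\{x\le\varepsilon_0\}$ and $\{y\le\varepsilon_0\}$ of $M_+$ are disjoint. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\varepsilon_0/2]$ and to $0$ on $[\varepsilon_0,\infty)$. Define
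$$u=-\log y-\psi(x,i)\quad\text{on }\{y\le\varepsilon_0\},\qquad U_y=\chi(y)\,u\ge0 .$$
For $y\le\varepsilon_0/2$ we have $\mathcal Lu=-g^0-\mathcal L^0\psi+O(y)=-\Lambda_y+O(y)$. Hence, on all of $M_+$,
$$\mathcal LU_y=-\Lambda_y\chi(y)+O(xy),\quad \mathcal QU_y=\chi(y)\mathcal Q\psi+O(xy),\quad \chi(x)+\chi(y)=1+O(xy). \tag{2.2}$$

Set $T^y_t=\int_0^t\chi(Y_r)\,dr$ and $A_t=\int_0^tX_rY_r\,dr$. For $\varphi$ of class $C^1$ on $D\times E$, the bounded function $\chi(y)\psi_\varphi$ satisfies $\mathcal L(\chi\psi_\varphi)=\chi(y)(\mu(\varphi)-\varphi)+O(xy)$. Thus, almost surely,
$$\int_0^t\chi(Y_r)\varphi(X_r,I_r)\,dr=\mu(\varphi)T^y_t+O(A_t)+o(t). \tag{2.3}$$
Adding the mirror identity, we obtain that almost surely on $\{A_t=o(t)\}$,
$$\Pi_t-\Big[\frac{T^x_t}{t}\hat\mu+\Big(1-\frac{T^x_t}t\Big)\mu\Big]\longrightarrow0\quad\text{weakly}. \tag{2.4}$$

If $\Lambda_y<0$, let $\mathsf{Ext}_y$ be the event that $t^{-1}\log Y_t\to\Lambda_y$ and $\Pi_t\to\mu$. If $\Lambda_y\geq0$, set $\mathsf{Ext}_y=\emptyset$. Put $\mathsf{Ext}=\mathsf{Ext}_x\cup\mathsf{Ext}_y$.

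**Lemma 2.5.** *For all small enough $\varepsilon_1>0$, the following hold.*

*(a) If $\Lambda_y<0$, then $\mathbb P_z(\mathsf{Ext}_y)\ge1/2$ on $\{y\le\varepsilon_1\}$.*

*(b) If $\Lambda_y>0$, then $\mathcal Le^{\theta U_y}\le-ce^{\theta U_y}+C$ for small $\theta>0$.*

*(c) Suppose $\Lambda_y\ge0$. Put $w_y=1$ if $\Lambda_y>0$, and $w_y=u^{-2}$ if $\Lambda_y=0$. There is a $C^1$ function $V_y\ge0$, vanishing for $y\ge\varepsilon_0$ and tending to infinity as $y\to0$, such that*
$$\mathcal LV_y\le-cw_y,\qquad|\mathcal LV_y|+\mathcal QV_y\le Cw_y\qquad\text{on }\{y\le\varepsilon_1\}.$$
*Almost surely, $Y_t>\varepsilon_1$ at arbitrarily large times.*

**Proof.** The jumps of $U_y$ are bounded, so $\mathcal Le^{\theta U_y}=e^{\theta U_y}(\theta\mathcal LU_y+O(\theta^2))$ for $|\theta|\le1$. With (2.2), this gives (b).

(a) Choose $\varepsilon'<\varepsilon_0/2$ such that $\mathcal LU_y\ge|\Lambda_y|/2$ on $\{y\le\varepsilon'\}$. For small $\theta>0$ we have $\mathcal Le^{-\theta U_y}\le0$ there. By optional stopping, $Y$ reaches $\varepsilon'$ with probability at most $C(y/\varepsilon')^\theta$, which is at most $1/2$ for small $y$. If it never does, then $U_y(Z_t)\ge|\Lambda_y|t/2+o(t)$. So $Y_t$ decays exponentially and $A_t$ is bounded. Now (2.2) and (2.4) give $\mathsf{Ext}_y$.

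(c) If $\Lambda_y>0$, take $V_y=U_y$. If $\Lambda_y=0$, let $\omega$ solve $\mathcal L^0\omega=\sigma_y^2-\mathcal Q\psi$, and take
$$V_y=\chi(y)\Big(\log u-\frac{\omega}{2u^2}\Big).$$
This is nonnegative if $\varepsilon_0$ was chosen small enough. The jumps of $u$ and its derivatives along the $F_i$ are bounded, and $\mathcal Lu=O(y)=O(e^{-u})$. Taylor's formula gives
$$\mathcal L\log u=-\frac{\mathcal Q\psi}{2u^2}+O(u^{-3}),\qquad \mathcal L\frac{\omega}{u^2}=\frac{\sigma_y^2-\mathcal Q\psi}{u^2}+O(u^{-3}).$$
Hence $\mathcal LV_y=-\sigma_y^2/(2u^2)+O(u^{-3})$ and $\mathcal QV_y=O(u^{-2})$, as required.

In both cases, $V_y(Z_t)+c\int_0^tw_y(Z_r)\,dr$, stopped on leaving $\{y\le\varepsilon_1\}$, is a nonnegative supermartingale. It is therefore almost surely bounded. If the process never left, $V_y(Z_t)$ would be bounded, so $w_y(Z_t)$ would be bounded below and the integral would diverge. Thus it leaves almost surely, and the Markov property concludes. ∎

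We fix such an $\varepsilon_1<\varepsilon_0/2$ for both species and set $\mathcal C=\{z\in M_+:\min(x,y)\ge\varepsilon_1\}$.

**Remark 2.** Suppose that $\varphi$ is $C^1$, vanishes for $y\ge\varepsilon_0$, tends to $+\infty$ as $y\to0$, and satisfies $\mathcal L\varphi>0$ for small $y$. Let $\Theta$ be smooth and convex, zero on $(-\infty,r]$, with slope $1$ on $[r+1,\infty)$. For large $r$, (2.1) shows that $\varphi^\sharp=\Theta(\varphi)$ satisfies $\mathcal L\varphi^\sharp\ge0$ everywhere. For small $y$, the difference $\varphi-\varphi^\sharp$ is constant, so $\mathcal L\varphi^\sharp>0$.

## 3 Extinction

Here one rate is negative. The other is allowed to vanish.

**Theorem 3.1.** *Assume (H1), and let $z=(m,i)\in M_+$.*

*(i) If $\Lambda_h<0$, then $\mathbb P_z(\mathsf{Ext}_h)>0$ if and only if $R(m)$ meets $\{h=0\}$.*

*(ii) If $\Lambda_*<0$, or if both rates are negative and (H2) holds, then $\mathbb P_z(\mathsf{Ext})=1$.*

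### 3.1 Proof of Theorem 3.1

**Lemma 3.2.** *Let $\mathcal A\supset\mathsf{Ext}$ be an event that contains a path whenever it contains one of its time shifts. If $\inf_{z\in\mathcal C}\mathbb P_z(\mathcal A)>0$, then $\mathbb P_z(\mathcal A)=1$ for all $z\in M_+$.*

**Proof.** Let $\mathcal C'$ be the union of $\mathcal C$ and of the strips $\{h\le\varepsilon_1\}$ with $\Lambda_h<0$. By Lemma 2.5(a), $\mathbb P_z(\mathcal A)\ge c$ on $\mathcal C'$. By Lemma 2.5(c), the process leaves any other strip, and it can do so only through $\mathcal C$. So the first visit $\tau_n$ to $\mathcal C'$ after time $n$ is almost surely finite. The strong Markov property gives $\mathbb P_z(\mathcal A\mid\mathcal F_{\tau_n})\ge c$, and the left side converges to $\mathbf 1_{\mathcal A}$. ∎

The trajectory of $(X,Y)$ stays in the compact set $R(m)$, which gives the necessity in (i). If $R(m)$ meets $\{h=0\}$, the process hits $\{h<\varepsilon_1\}$ with positive probability, and Lemma 2.5(a) applies.

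For (ii), we claim that every $R(m)$ meets a set $\{h=0\}$ with $\Lambda_h<0$. If $\Lambda_*<0$, this holds by definition. If both rates are negative, Proposition 2.1(iii) gives $s$ with $a_s<c_s$. By (P1) or (P3), every orbit of $F_s$ outside at most one curve converges to an axis. Under (H2), $R(m)$ has nonempty interior [19], so it contains such an orbit. This proves the claim.

By lower semicontinuity and compactness, the probability of hitting a strip $\{h<\varepsilon_1\}$ with $\Lambda_h<0$ is bounded below on $\mathcal C$. Lemmas 2.5(a) and 3.2 finish the proof. ∎

## 4 Persistence

We turn to the remaining cases. Set
$$\Gamma=K_+\cap\bigcap_{m\in K_+}R(m).$$

A process is *Harris recurrent* if, for some nonzero measure $\nu$, every set of positive $\nu$-measure is hit almost surely from every starting point. We use the following consequences [1, 20].

- There is a $\sigma$-finite invariant measure $\Pi$. Every $\sigma$-finite measure $\Pi'$ with $\Pi'P_t\le\Pi'$ for all $t$ is a multiple of $\Pi$.
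- Sets of positive $\Pi$-measure are occupied for an infinite time, and shift-invariant events have probability $0$ or $1$.
- For integrable $\varphi_1,\varphi_2$ with $\varphi_2\ge0$ and $\Pi(\varphi_2)>0$, the ratio $\int_0^t\varphi_1(Z_r)\,dr\big/\int_0^t\varphi_2(Z_r)\,dr$ converges almost surely to $\Pi(\varphi_1)/\Pi(\varphi_2)$. We use this *ratio theorem* only for bounded functions, for which it holds from every starting point.

**Theorem 4.1.** *Assume (H1), (H2), $\max(\Lambda_x,\Lambda_y)\ge0$ and $\Lambda_*\ge0$. Then $\Gamma$ is nonempty and positively invariant, and a species with a refuge is bounded away from zero on $\Gamma$. Furthermore:*

*(i) From every $z\in M_+$, almost surely either $\mathsf{Ext}$ occurs or $Z$ enters $\Gamma\times E$.*

*(ii) On $\Gamma\times E$ the process is Harris recurrent. Its invariant measure $\Pi$ is absolutely continuous, is finite on compact subsets of $M_+$, and has support $\Gamma\times E$.*

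*(iii) The function $xy$ is $\Pi$-integrable, and so is $w_h\mathbf 1_{\{h<\varepsilon_1\}}$ for each $h$ without refuge.*

**Theorem 4.2.** *Suppose in addition that $\Lambda_*>0$. Then $\Pi$ is finite, and we normalize it to be a probability.*

*(i) Almost surely on the event that $Z$ enters $\Gamma\times E$, we have $\Pi_t\to\Pi$. For some $\theta>0$,*
$$\|P_t(z,\cdot)-\Pi\|_{TV}\le C(x^{-\theta}+y^{-\theta})e^{-ct}$$
*for all $z\in\Gamma\times E$, and for all $z\in M_+$ if both rates are positive.*

*(ii) If $y$ has no refuge, then $\int y^{-\theta}d\Pi<\infty$ if and only if $\theta<\theta_y$. If moreover $\theta_y<\infty$, then*
$$c\,\varepsilon^{\theta_y}\le\Pi(y\le\varepsilon)\le C\varepsilon^{\theta_y}\qquad(0<\varepsilon\le1).$$
*The same holds for $x$.*

### 4.1 Proof of Theorem 4.1

*Step 1.* We find a zero $m_*\in K_+$ of an averaged field such that, from every $m\in K_+$, some admissible path converges to $m_*$. This is immediate if some averaged environment is of type (P2), so suppose that none is.

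By symmetry, assume $\Lambda_y\ge0$. Proposition 2.1(iii) gives $s'$ with $a_{s'}>c_{s'}$, and hence $b_{s'}\ge d_{s'}$. By (P1), $F_{s'}$ drives every orbit to the $y$-axis. Thus $x$ has no refuge, and $\Lambda_x\ge\Lambda_*\ge0$. In the same way we obtain $s''$ with $b_{s''}<d_{s''}$ and $a_{s''}\le c_{s''}$, and $F_{s''}$ drives every orbit to the $x$-axis.

The function $(a_s-c_s)+(b_s-d_s)$ is positive at $s'$ and negative at $s''$. It therefore vanishes at some $s$, which must be of type (P3) or (P4). In either case, $F_s$ has an interior zero $m_*$ that attracts all points of the graph of an increasing bijection of $(0,\infty)$. From any $m$, follow $F_{s'}$ until the path is above this graph, then $F_{s''}$ until it meets the graph, and then $F_s$.

It follows that $\Gamma=R(m_*)\cap K_+$, which is nonempty and positively invariant. If $h$ has a refuge, the compact set $R(m_*)$ misses $\{h=0\}$. Since $\Lambda_*\ge0$, this applies to any species with negative rate. So $\mathsf{Ext}$ is impossible from $\Gamma\times E$.

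*Step 2.* We use [5, Theorem 2.6], together with [6, Theorem 4.2] on which it rests. If an averaged field vanishes at $m_*$ and the Lie algebra has full rank there, then for $j\in E$ there are an open neighborhood $\mathcal U$ of $(m_*,j)$, a time $t_*>0$ and a nonzero absolutely continuous measure $\nu$ such that
$$P_{t_*}(z,\cdot)\ge\nu\qquad(z\in\mathcal U). \tag{4.1}$$
Taking $z=(m_*,j)$ shows that $\nu$ is carried by $\Gamma\times E$. By Step 1, for each $z\in M_+$,
$$P_t(z,\mathcal U)>0\quad\text{for all large }t. \tag{4.2}$$
Let $G=\int_0^\infty e^{-t}P_t\,dt$. The function $G(\cdot,\mathcal U)$ is positive and lower semicontinuous. Hence, for each compact $\mathcal K\subset M_+$, there is $\delta_{\mathcal K}>0$ such that
$$G(z,\cdot)\ge e^{-t_*}G(z,\mathcal U)\,\nu\ge \delta_{\mathcal K}\,\nu\qquad(z\in\mathcal K). \tag{4.3}$$

Let $\nu(S)>0$. By (4.3), Lemma 3.2 applies to $\mathsf{Ext}\cup\{Z\text{ hits }S\}$. Taking $S=\Gamma\times E$ proves (i). Starting in $\Gamma\times E$ proves Harris recurrence.

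By (4.3), $\Pi=\Pi G\ge \delta_{\mathcal K}\Pi(\mathcal K)\nu$. So $\Pi(\mathcal K)<\infty$, and the absolutely continuous part $\Pi_{ac}$ of $\Pi$ is nonzero. The flows are diffeomorphisms onto their images, so $P_t$ preserves absolute continuity. Hence $\Pi_{ac}P_t\le\Pi_{ac}$, and therefore $\Pi_{ac}=\Pi$. Finally, $\Pi G$ charges every open set that meets $\Gamma\times E$. This proves (ii).

*Step 3.* Decrease $\varepsilon_1$ so that $\Pi(\mathcal C)>0$ and so that $h>\varepsilon_1$ on $\Gamma$ whenever $h$ has a refuge. Let $V=\sum V_h$ and $w=\sum w_h\mathbf 1_{\{h<\varepsilon_1\}}$, the sums being over species without refuge. Then $\mathcal LV\le-cw+C\mathbf 1_{\mathcal C}$.

Let $\tau_k$ be the first time at which the process has spent time $k$ in $\mathcal C$. For $z\in\Gamma\times E$, optional stopping gives
$$c\,\mathbb E_z\int_0^{\tau_k}w(Z_r)\,dr\le V(z)+Ck .$$
Divide by $k$. The ratio theorem, applied to $w$ restricted to compact sets, and Fatou's lemma give $c\,\Pi(w)\le C\,\Pi(\mathcal C)$. Since $xy\le C(w+\mathbf 1_{\mathcal C})$ on $\Gamma\times E$, (iii) follows. ∎

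### 4.2 Proof of Theorem 4.2

Here $w_h=1$ for every $h$ without refuge, so $\Pi$ is finite.

**Proof of assertion (i).** The convergence of $\Pi_t$ follows from the ratio theorem. By (4.1), (4.2) and lower semicontinuity, the chain with kernel $P_{t_*}$ is irreducible and aperiodic, and compact sets are petite.

Let $\Phi=1+\sum e^{\theta U_h}$, summed over species with $\Lambda_h>0$. Lemma 2.5(b) gives $P_{t_*}\Phi\le e^{-ct_*}\Phi+C$. The sublevel sets of $\Phi$ are compact in $\Gamma\times E$, and also in $M_+$ if both rates are positive. The geometric ergodic theorem [25, Theorem 16.0.1] gives the bound $C\Phi(z)e^{-ct}$ at multiples of $t_*$. It extends to all $t$, because the distance to $\Pi$ is nonincreasing.

**Proof of assertion (ii).** If $\varphi\ge0$ is $C^1$ and $\mathcal L\varphi$ is bounded above, then $0\le\varphi(z)+\int_0^tP_r\mathcal L\varphi(z)\,dr$. Dividing by $t$ and using (i), we get
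$$\Pi(\mathcal L\varphi)\ge0 . \tag{4.4}$$
Equality holds if $\varphi$ and $\mathcal L\varphi$ are bounded, as one sees by also using $C-\varphi$.

Set $H_\theta=\chi(y)y^{-\theta}e_\theta(x,i)$. By Proposition 2.2, for small $y$,
$$\mathcal LH_\theta=(\kappa_y(\theta)+O(y))H_\theta .$$
For $0<\theta<\theta_y$, this gives $\mathcal LH_\theta\le-cH_\theta+C$. By (4.4), $\Pi(H_\theta)<\infty$.

Now let $\theta=\theta_y<\infty$. Fix $\theta'\in(\max(0,\theta-1),\theta)$, and write $H=H_\theta$ and $H'=H_{\theta'}$. Since $y^{1-\theta}=o(y^{-\theta'})$, there is $\varepsilon_2\in(0,1)$, smaller than $\varepsilon_0/2$, such that
$$\mathcal LH'\le-cy^{-\theta'},\qquad|\mathcal LH|\le\tfrac12|\mathcal LH'|\qquad\text{on }\{y\le\varepsilon_2\}. \tag{4.5}$$

*Upper bound.* For $\varepsilon\le\varepsilon_2$, put
$$k=\varepsilon^{\theta'-\theta},\qquad \Phi=1+H+H',\qquad\Psi=k(1+H'),\qquad\varphi=\frac{\Phi\Psi}{\Phi+\Psi}.$$
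By concavity of the last expression in $(\Phi,\Psi)$,
$$\mathcal L\varphi\le\Big(\frac{\Psi}{\Phi+\Psi}\Big)^2\mathcal L\Phi+\Big(\frac{\Phi}{\Phi+\Psi}\Big)^2\mathcal L\Psi .$$
On $\{y>\varepsilon_2\}$, the quantities $\Phi$, $\mathcal L\Phi$ and $\mathcal L\Psi/k$ are bounded, and $\Psi\ge k\ge1$. So $\mathcal L\varphi\le C$ there, uniformly in $\varepsilon$. On $\{y\le\varepsilon_2\}$, both terms are nonpositive by (4.5). On $\{y\le\varepsilon\}$ we also have $\Psi\le Cy^{-\theta}\le C\Phi$, so
$$\mathcal L\varphi\le-cky^{-\theta'}\le-c\varepsilon^{-\theta}.$$
Thus (4.4) yields $c\varepsilon^{-\theta}\Pi(y\le\varepsilon)\le C$.

*Lower bound.* By (4.5), Remark 2 applies to $H-H'$. Let $\varphi=(H-H')^\sharp$. Then $\varphi\le C_1y^{-\theta}$ and $|F_i\cdot\nabla\varphi|\le C(1+\varphi)$. Choose a smooth $\Xi\geq0$ with $\Xi(v)=v$ on $[0,1]$ and $\Xi$ constant on $[2,\infty)$. For small $\varepsilon$, put $k=C_1\varepsilon^{-\theta}$ and $\varphi_k=k\,\Xi(\varphi/k)$.

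The function $\varphi_k$ is bounded, equals $\varphi$ on $\{y\ge\varepsilon\}$, and satisfies $|\mathcal L\varphi_k|\le Ck$. The equality case of (4.4) gives
$$Ck\,\Pi(y\le\varepsilon)\ge\int_{\{y>\varepsilon\}}\mathcal L\varphi\,d\Pi .$$
Since $y$ has no refuge, $\Pi$ charges every strip $\{y<\delta\}$. By Remark 2, the right side therefore increases to a positive limit as $\varepsilon\downarrow0$. This proves the lower bound, which implies $\int y^{-\theta_y}d\Pi=\infty$. ∎

## 5 The critical case

Call a species *critical* if it has no refuge and its invasion rate is zero. For $p\in[0,1]$, *skew Brownian motion* with parameter $p$ is the solution, unique in law, of
$$B_t=W_t+(2p-1)L_t,$$
where $W$ is a standard Brownian motion and $L$ is the symmetric local time of $B$ at $0$ [14]. The process $|B|$ is a reflected Brownian motion. For $0<p<1$, the variable $\zeta=\int_0^1\mathbf 1_{\{B_t>0\}}dt$ follows Lamperti's generalized arcsine law [2, 21]:
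$$\mathbb P(\zeta\le v)=\frac2\pi\arctan\Big(\frac{1-p}{p}\sqrt{\frac v{1-v}}\Big),\qquad 0<v<1 .$$

**Theorem 5.1.** *Assume (H1), (H2) and $\Lambda_*=0$. Start from any $z\in\Gamma\times E$, or from any $z\in M_+$ if neither rate is negative. Then $\Pi$ is infinite. There are a normalization of $\Pi$ and a number $p\in[0,1]$, both independent of $z$, with the following properties.*

*(i) We have $p>0$ if and only if $x$ is critical, and $p<1$ if and only if $y$ is critical. For every bounded $\Pi$-integrable $\varphi$, as $n\to\infty$,*
$$\frac1{\sqrt n}\Big(-\log X_{nt},\,-\log Y_{nt},\,\int_0^{nt}\varphi(Z_r)\,dr\Big)_{t\ge0}\Longrightarrow\big(\sigma_xB_t^+,\ \sigma_yB_t^-,\ \Pi(\varphi)L_t\big)_{t\ge0}$$
*for the topology of locally uniform convergence.*

*(ii) If only $y$ is critical, then $\Pi_t\to\mu$ almost surely. If only $x$ is critical, then $\Pi_t\to\hat\mu$ almost surely.*

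*(iii) If both are critical, then $\Pi_t$ converges in law to $\zeta\hat\mu+(1-\zeta)\mu$. Almost surely, its set of limit points is the whole segment between $\mu$ and $\hat\mu$.*

**Remark 3.** If only $y$ is critical, then $Y_t\to0$ in probability while $\limsup Y_t>0$ almost surely. The species is rare almost all the time, yet it always recovers.

### 5.1 Proof of Theorem 5.1

For a critical species $h$, the process $U_h(Z_t)$ is a martingale plus the time integral of $\mathcal LU_h$. This function is $\Pi$-integrable, by (2.2) and Theorem 4.1(iii). The main point is that its integral is strictly positive, so that it acts as a reflection term in the limit.

Set $\ell_t=\Pi(\mathcal C)^{-1}\int_0^t\mathbf 1_{\mathcal C}(Z_r)\,dr$. The process enters $\Gamma\times E$ almost surely, so $\ell_t\uparrow\infty$. For bounded integrable $\varphi$, the ratio theorem gives
$$\sup_{r\le t}\Big|\int_0^r\varphi(Z_v)\,dv-\Pi(\varphi)\ell_r\Big|=o(\ell_t)\quad\text{a.s.} \tag{5.1}$$

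*Step 1. If $y$ is critical, then $\gamma_y:=\Pi(\mathcal LU_y)>0$.*

For small $y$ we have $\mathcal L(U_y-V_y)\ge cu^{-2}-Cy>0$. So Remark 2 applies. Let $\Phi=(U_y-V_y)^\sharp$ and $\Psi=U_y-\Phi$.

The function $\Psi$ vanishes for $y\ge\varepsilon_0$ and differs from $V_y$ by a constant for small $y$. By Lemma 2.5(c) and Theorem 4.1(iii), both $\mathcal L\Psi$ and $\mathcal Q\Psi$ are bounded and integrable. The bracket of $N^\Psi$ is thus $O(\ell_t)$, and the strong law for martingales gives $N^\Psi_t=o(\ell_t)$. By (5.1),
$$\Psi(Z_t)=\Pi(\mathcal L\Psi)\,\ell_t+o(\ell_t).$$
The left side is bounded along the returns to $\mathcal C$, so $\Pi(\mathcal L\Psi)=0$. Hence $\gamma_y=\Pi(\mathcal L\Phi)$. This is positive by Remark 2, because $\Pi$ charges every strip $\{y<\delta\}$.

*Step 2. Null recurrence.*

If $\Pi$ were finite, Step 1 and the ergodic theorem would force $U_h(Z_t)$ to grow linearly for a critical $h$. This contradicts recurrence, so $\Pi$ is infinite. Applying (5.1) to compact sets of arbitrarily large measure gives $\ell_t=o(t)$.

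By Theorem 4.1(iii), the function $xy$ is integrable, and so is $\chi(h)$ when $h$ is not critical. Therefore, almost surely,
$$A_t=o(t),\qquad T^h_t=o(t)\ \text{ for noncritical }h. \tag{5.2}$$
With (2.2) and (2.4), this proves (ii).

*Step 3. The martingale parts.*

Normalize $\Pi$ so that $\sum\gamma_h/\sigma_h=1$, the sum being over critical species. Put $p=\gamma_x/\sigma_x$ if $x$ is critical, and $p=0$ otherwise. In the following definitions, terms belonging to a noncritical species are omitted:
$$S^n_t=\frac1{\sqrt n}\Big(\frac{U_x}{\sigma_x}-\frac{U_y}{\sigma_y}\Big)(Z_{nt}),\qquad L^n_t=\frac{\ell_{nt}}{\sqrt n},$$
$$W^n_t=\frac1{\sqrt n}\Big(\frac{N^{U_x}_{nt}}{\sigma_x}-\frac{N^{U_y}_{nt}}{\sigma_y}\Big),\qquad \widetilde W^n_t=\frac1{\sqrt n}\Big(\frac{N^{U_x}_{nt}}{\sigma_x}+\frac{N^{U_y}_{nt}}{\sigma_y}\Big).$$
The functions $U_x,U_y$ are nonnegative and have disjoint supports. So (5.1) gives
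$$S^n=W^n+(2p-1)L^n+\epsilon^n,\qquad|S^n|=\widetilde W^n+L^n+\tilde\epsilon^n . \tag{5.3}$$
On any interval $[0,T]$, the errors are bounded by $\delta_n(1+L^n_T)$, with $\delta_n\to0$ almost surely.

The martingales $N^{U_x}$ and $N^{U_y}$ have no common jumps, so they are orthogonal. By (2.2), (2.3) and (5.2), $\langle N^{U_h}\rangle_t=\sigma_h^2T^h_t+o(t)$, and the sum of $T_t^h$ over critical species is $t+o(t)$. Thus the brackets of $W^n$ and $\widetilde W^n$ at time $t$ tend to $t$. Their jumps are $O(n^{-1/2})$. By the martingale invariance principle [10, Theorem 7.1.4], each converges in law to a standard Brownian motion.

*Step 4. Identification of the limit.*

We have $|S^n|\ge0$, and $|S^n|\le Cn^{-1/2}$ at the points of increase of $L^n$. Use the second identity of (5.3) at every $r\le t$, and then at the last point of increase before $t$. For $t\le T$, this gives
$$\Big|L^n_t-\sup_{r\le t}(-\widetilde W^n_r)\Big|\le Cn^{-1/2}+\delta_n(1+L^n_T).$$
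Taking $t=T$ shows that $L^n_T$ is tight. Hence all the errors tend to zero in probability.

It follows that $(S^n,W^n,\widetilde W^n,L^n)$ is tight. Any limit $(B,W,\widetilde W,L)$ is continuous and satisfies
$$B=W+(2p-1)L,\qquad|B|=\widetilde W+L,\qquad L_t=\sup_{r\le t}(-\widetilde W_r).$$
As a limit of martingales with bounded jumps, $(W,\widetilde W)$ is a local martingale in its own filtration [18, IX.1.17]. The processes $B$ and $L$ are adapted to this filtration, and $L$ increases only on $\{B=0\}$.

Tanaka's formula, with $\operatorname{sgn}0=0$, now writes $|B|$ as $\int\operatorname{sgn}(B)\,dW$ plus the symmetric local time of $B$. By uniqueness of the semimartingale decomposition, that local time is $L$. So $B$ is skew Brownian motion with parameter $p$.

Since $U_h=-\log h+O(1)$, this gives (i) for the critical coordinates. It also gives (i) for the additive functional, by (5.1).

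A noncritical species with a refuge is eventually bounded below. For one without refuge, $\Lambda_h>0$, and Lemma 2.5(b) gives $\sup_t\mathbb E_ze^{\theta U_h(Z_t)}<\infty$. A union bound over integer times, with the bounded speed of $\log h$, shows that $\sup_{t\le n}U_h(Z_t)=O(\log n)$ in probability. In both cases the rescaled coordinate tends to zero. This proves (i).

*Step 5. Two critical species.*

We have $\chi(X_{nt})=1$ when $S^n_t>Cn^{-1/2}$, and $\chi(X_{nt})=0$ when $S^n_t<0$. Since $B$ spends no time at $0$, it follows that $T^x_n/n\Rightarrow\zeta$. Then (2.4) gives the convergence in law in (iii).

The law of $\zeta$ has support $[0,1]$. So for each $\delta>0$, the events
$$\{\limsup T^x_t/t\ge1-\delta\},\qquad\{\liminf T^x_t/t\le\delta\}$$
have positive probability. Being shift-invariant, they have probability one. By continuity, every point of $[0,1]$ is a limit point of $T^x_t/t$, and (2.4) concludes. ∎

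## 6 Illustrations

### 6.1 Two environments favorable to the same species

**Corollary 6.1.** *For any two environments favorable to $x$, any positive jump rates and any $z\in M_+$, the table of Section 1.1 holds. Moreover:*

*(i) If $\min(\Lambda_x,\Lambda_y)=0$, Theorem 5.1 applies, and the critical species are exactly those with zero rate.*

*(ii) If both rates are negative, then $\mathbb P_z(\mathsf{Ext}_y)>0$ for all $z$. We have $\mathbb P_z(\mathsf{Ext}_x)>0$ for all $z$ if and only if $\rho\le0$.*

*(iii) If both rates are positive, then $\theta_y<\infty$ and $\Pi(y\le\varepsilon)\asymp\varepsilon^{\theta_y}$. If $\mathcal J=\emptyset$, all negative moments of $x$ are finite. Otherwise, $x$ is bounded below on $\Gamma$ when $\rho>0$, and $\Pi(x\le\varepsilon)\asymp\varepsilon^{\theta_x}$ when $\rho\le0$.*

**Proof.** Assumption (H1) holds, and $y$ has no refuge by (P1). If $\Lambda_y<0$, then $\Lambda_*<0$, and Theorem 3.1 applies without (H2).

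Suppose $\Lambda_y\ge0$. Then $a_0\ne a_1$, since otherwise $g^0<0$ on the support of $\mu$. So (H2) holds, by Proposition 2.3.

Put $s=\lambda_{01}/(\lambda_{01}+\lambda_{10})$. The main theorem of [24] shows that $\Lambda_y\ge0$ implies $s\in\mathcal I$, and that $\Lambda_x\le0$ implies $s\in\mathcal J$. Thus if $\Lambda_x\le0\le\Lambda_y$, species $x$ has no refuge, by (P1). Consequently $\Lambda_*$ has the sign of $\min(\Lambda_x,\Lambda_y)$. All the assertions now follow from Theorems 3.1, 4.1, 4.2 and 5.1, and Propositions 2.2 and 2.4. ∎

By Remark 1, the sufficient condition $\mathcal I\cap\mathcal J\neq\emptyset$ of [7, Theorem 3.4] is therefore also necessary, apart from the tangential case described in that remark.

To see that all nine sign patterns occur, take, as in [7],
$$(\alpha_0,\alpha_1)=(1,5),\quad(\beta_0,\beta_1)=(5,1),\quad(a_0,a_1)=(1,3),\quad(c_0,c_1)=(2,4).$$
Then $\mathcal I\ne\emptyset$, so by [24] the jump rates can be chosen to give $\Lambda_y$ any of the three signs. Next take $d_0<d_1$ and $b_i=kd_i$, which does not affect $\Lambda_y$.

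The rate $\Lambda_x$ is affine in $k$ and positive at $k=0$. Put $v_i=\int(1-d_iy)\,\hat\mu(dy,i)$. Then $v_0>0$, and stationarity of $\log Y$ gives $5v_0+v_1=0$. At $k=1$ we get $\Lambda_x=v_0+5v_1<0$. So $\Lambda_x$ takes all three signs for $0<k<1$.

### 6.2 When the signs are not enough

Consider three environments, all favorable to $x$, visited in the cyclic order $1\to0\to2\to1$ at rate one.

| $i$ | $a_i$ | $b_i$ | $c_i$ | $d_i$ | $\alpha_i$ | $\beta_i$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 1 | 3 | 3 | $\delta$ | $\delta^{-1}$ |
| 1 | 4 | 1 | 5 | 3 | $\delta^{-1}$ | $\delta$ |
| 2 | 1 | 4 | 3 | 5 | $\delta^{-2}$ | $\delta$ |

**Proposition 6.2.** *For small $\delta>0$, we have $\Lambda_x<0<\Lambda_y$. Nevertheless, from every point of $M_+$ with $x\ge1/5\ge y$, the measure $\Pi_t$ converges almost surely to an absolutely continuous probability on $M_+$.*

**Proof.** Let $k_i$ be the mean of $1/x$ under $\mu$, given environment $i$. Let $i^-$ be the predecessor of $i$. Testing stationarity on $x^{-1}\mathbf 1_{\{i\}}$ gives
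$$k_i=\frac{\alpha_ia_i+k_{i^-}}{1+\alpha_i}.$$
As $\delta\to0$, we get $k_1\to4$, and then $k_0\to4$. Since $1/x\le4$ under $\mu$, it follows that $x\to1/4$ in probability, given environment $0$. Hence
$$\delta\Lambda_y\to\tfrac13\big(1-\tfrac34\big)>0 .$$
In the same way, the mean of $1/y$ under $\hat\mu$ tends to its minimal value $3$ in environment $0$, and then in environment $2$. Hence
$$\delta^2\Lambda_x\to\tfrac13\big(1-\tfrac43\big)<0 .$$

Since $a_i+b_i\le5\le c_i+d_i$ for all $i$, the region $\{x\ge1/5\ge y\}$ is positively invariant. So $x$ has a refuge, and $\Lambda_*=\Lambda_y>0$. Proposition 2.3 and Theorems 4.1 and 4.2 apply. ∎

**Remark 4.** The table also fails for two environments that are not favorable to the same species. Let $(a_i,b_i,c_i,d_i)$ be $(2,1,1,3)$ for $i=0$ and $(1,2,3,1)$ for $i=1$. Take $\alpha_0=\alpha_1=\beta_1=1$, $\beta_0=5$, and equal jump rates tending to $0$. The same computation gives $\Lambda_y\to1/4$ and $\Lambda_x\to-1/6$, while $\{x\ge1/3\ge y\}$ is positively invariant. So the classification by signs, quoted for general pairs in [23] and [16, Section 3.1], requires an accessibility assumption.

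**Remark 5.** We do not classify all families that violate (H1) or (H2), and our statements can fail for them. If $\alpha_i=\beta_i=1$, $a_i=c_i$ and $b_i<d_i$ for all $i$, then $\Lambda_y=0$. Yet $\frac d{dt}\log(Y/X)\le-cY$ forces $Y_t\to0$. Similarly, a process started at a common interior zero stays there, whatever the invasion rates.

## 7 Proofs of the propositions of Section 2

### 7.1 Proof of Proposition 2.1

(i) The variable $1/\xi$ solves the linear equation $\frac d{dt}(1/\xi)=\alpha_I(a_I-1/\xi)$. Hence, with $x=\xi_0$, along every path of $I$,
$$|\partial_x\xi_t|+|\partial_x^2\xi_t|\le Ce^{-ct}. \tag{7.1}$$
Two copies of $I$ can be coupled to agree after a time with an exponential tail. Let $P^0_t$ be the semigroup of $(\xi,I)$. Together with (7.1), the coupling shows that the oscillation of $P^0_t\varphi$ decays exponentially, and (7.1) gives the same for its $x$-derivative.

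An invariant probability exists by compactness, and is therefore unique. Moreover, $\psi_\varphi=\int_0^\infty(P^0_t\varphi-\mu(\varphi))\,dt$ converges in $C^1$ and solves the equation.

(ii) If $\sigma_y=0$, then $\mathcal Q\psi=0$ on the support of $\mu$. This support contains each point $(1/a_i,i)$, because $I$ can stay at $i$ for an arbitrarily long time. At such a point, both the drift term and the jump terms of $\mathcal L^0\psi$ vanish. So $g_i(1/a_i,0)=\Lambda_y=0$ for every $i$, contrary to (H1).

(iii) We claim that there is $C_0$ with the following property. If some solution driven by a piecewise constant signal $i(t)$ satisfies
$$\int_0^Tg^0(\xi_t,i(t))\,dt>C_0\qquad(\text{respectively}<-C_0), \tag{7.2}$$
then $a_s>c_s$ (respectively $a_s<c_s$) for some $s$.

The time-$T$ map of this signal has a fixed point in $D$. By (7.1), starting from this point changes the integral by at most a constant independent of the signal and of $T$. We take this constant as $C_0$. Write the occupation measure of the resulting closed trajectory as $s_i(x)\,\bar\nu(dx)$, where $s(x)$ is a probability vector. For every $C^1$ function $\varphi$ on $D$,
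$$\int\varphi'(x)\,xf_{s(x)}(x,0)\,\bar\nu(dx)=\varphi(\xi_T)-\varphi(\xi_0)=0 .$$
Thus $x=1/a_{s(x)}$ for $\bar\nu$-almost every $x$. The integral of $g^0$ along the closed trajectory therefore equals
$$\int\beta_{s(x)}\Big(1-\frac{c_{s(x)}}{a_{s(x)}}\Big)\bar\nu(dx),$$
which proves the claim.

For the random process, (i) gives $\int_0^tg^0=\Lambda_yt+N_t+O(1)$, where $N$ is a martingale with bounded jumps. Applying (i) to $\mathcal Q\psi$ shows that $\langle N\rangle_t/t\to\sigma_y^2$. If $\Lambda_y\ne0$, the corresponding inequality in (7.2) holds for large $T$. If $\Lambda_y=0$, then (ii) and the martingale central limit theorem show that the first inequality has positive probability for large $T$. ∎

### 7.2 Proof of Proposition 2.2

Let $v_t(x,i)=\mathbb E_{x,i}\exp(-\theta\int_0^tg^0)$. By (7.1), the first two $x$-derivatives of the exponent are bounded, uniformly in $t$ and in the path. So $|\partial_xv_t|+|\partial_x^2v_t|\le Cv_t$. Since $I$ can pass between any two states in unit time,
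$$Cv_t(x,i)\ge v_{t+1}(x,i)\ge c\,v_t(x',j)$$
for all $(x,i)$ and $(x',j)$. Hence $\sup v_t\le C\inf v_t$.

As functions of $t$, $\sup v_t$ is submultiplicative and $\inf v_t$ is supermultiplicative. So $\kappa=\kappa_y(\theta)$ exists, and $c\le e^{-\kappa t}v_t\le C$. The averages $\bar v_T=T^{-1}\int_0^Te^{-\kappa t}v_t\,dt$ are bounded below and are bounded in $C^2$. By the Feynman–Kac formula,
$$(\mathcal L^0-\theta g^0-\kappa)\bar v_T=\frac{e^{-\kappa T}v_T-1}{T}\longrightarrow0 .$$
Any $C^1$ limit point can serve as $e_\theta$.

Now let $\Lambda_y>0$. The function $\kappa_y$ is convex, by Hölder's inequality, and vanishes at $0$. Also,
$$(\mathcal L^0-\theta g^0)e^{-\theta\psi}=(-\theta\Lambda_y+O(\theta^2))e^{-\theta\psi},$$
so $\kappa_y(\theta)<0$ for small $\theta>0$.

Suppose $a_s\ge c_s$ for all $s$. By (7.2), $\int_0^tg^0\ge-C_0$ on every path, so $\kappa_y\le0$. A convex function bounded above on a half-line $[0,\infty)$ is nonincreasing. Hence $\theta_y=\infty$.

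Suppose instead that $a_s<c_s$ for some $s$. Under $F_s$, solutions in $D$ converge uniformly to $1/a_s$, where $g_s(\cdot,0)<0$. Approximating $F_s$ by fast switching, we find $T,\delta>0$ such that $\int_0^Tg^0\le-1$ with probability at least $\delta$, from every initial state. Then $T\kappa_y(\theta)\ge\log\inf v_T\ge\theta+\log\delta$, so $\theta_y<\infty$. ∎

### 7.3 Proof of Proposition 2.3

Let environment $0$ be favorable to $x$, and let $a_j\neq a_0$. Assumption (H1) is clear.

The field $F_0$ has no zero in the open quadrant. Suppose the Lie algebra has rank one at some point. By the orbit theorem [19], the orbit of that point under all the flows is a connected immersed curve. It is therefore a single trajectory of $F_0$.

The closure of this curve contains $(1/a_0,0)$ and is positively invariant under $F_j$. So it contains a nontrivial segment of the $x$-axis. But the forward half of the trajectory accumulates only at $(1/a_0,0)$. On the backward half, $y^{1/\beta_0}x^{-1/\alpha_0}$ is bounded away from zero, since this function decreases along $F_0$. That half therefore cannot accumulate on the positive $x$-axis, a contradiction. ∎

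### 7.4 Proof of Proposition 2.4

If $s\in\mathcal J$ and $a_s<c_s$, the saddle $m_s=(x_s,y_s)$ of $F_s$ satisfies
$$a_sx_s+b_sy_s=1,\qquad\frac{y_s}{x_s}=\frac{c_s-a_s}{b_s-d_s}. \tag{7.3}$$

**The case $\rho\le0$.** If $a_s\ge c_s$ for some $s\in\mathcal J$, there is no refuge, by (P1). Otherwise there are $s_n\in\mathcal J$ with $s_n\to s$ and $y_{s_n}/x_{s_n}\to0$. Then $a_s=c_s$, hence $b_s=d_s$, and $m_{s_n}\to(1/a_s,0)$.

By (P4), from any point of $K_+$ the field $F_s$ leads to a point with $x<1/a_s$ and $y>0$. For large $n$, this point satisfies $x<x_{s_n}$ and $y>y_{s_n}$, so it lies above the stable manifold of $m_{s_n}$. Then $F_{s_n}$ leads to the $y$-axis, and there is no refuge.

**The case $\rho>0$.** Now $\mathcal I\cap\mathcal J=\emptyset$. We construct an increasing curve that neither field can cross from below. The possible obstruction is the set of points where an averaged field decreases $x$ and increases $y$. In the open quadrant, define
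$$\Delta_s=\{f_s<0<g_s\},\qquad\Delta_{\mathcal I}=\bigcup_{s\in\mathcal I}\Delta_s,\qquad\Delta_{\mathcal J}=\bigcup_{s\in\mathcal J}\Delta_s,\qquad\Delta=\Delta_{\mathcal I}\cup\Delta_{\mathcal J}.$$
Each $\Delta_s$ is open and convex, and it is nonempty exactly when $s\in\mathcal I\cup\mathcal J$.

*Step 1. The sets $\Delta_{\mathcal I}$ and $\Delta_{\mathcal J}$ are disjoint.* A point of $\Delta_s\cap\Delta_{s'}$ belongs to $\Delta_r$ for all $r$ between $s$ and $s'$. But an interval joining $\mathcal I$ to $\mathcal J$ cannot be covered by these two disjoint open sets.

*Step 2. A description of $\Delta$.* Both environments are favorable to $x$, so $g_i/\beta_i<f_i/\alpha_i$ away from the origin. Thus $g_i\ge0$ implies $f_i>0$, and $f_j\le0$ implies $g_j<0$. It follows that a point lies in $\Delta$ if and only if, for some ordering $(i,j)$ of the environments,
$$g_i>0>f_j\quad\text{and}\quad f_ig_j-g_if_j>0 . \tag{7.4}$$
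In that case $\beta_i/\alpha_i>g_i/f_i>g_j/f_j>\beta_j/\alpha_j$. So the ordering is the same at all points of $\Delta$. Fix it, and let $Q=f_ig_j-g_if_j$, a polynomial of degree at most two.

*Step 3. If $m\le m'$ coordinatewise and both lie in $\Delta$, then $[m,m']\subset\Delta$.* We may assume $m\neq m'$. The affine inequalities in (7.4) hold along the segment. Extend it beyond $m'$ to the point $m''$ where $g_i=0$. There $f_i>0$ and $f_j<0$, so $Q(m'')=f_ig_j<0$.

If $Q$ is concave along this line, then $Q\ge\min(Q(m),Q(m'))>0$ on $[m,m']$. If it is convex, then $Q(m')>Q(m'')$ forces $Q\ge Q(m')>0$ on $[m,m']$. This proves the step.

*Step 4. A point comparable with no point of $\Delta$.* For $s\in\mathcal J$, the set $\Delta_s$ is the open triangle with vertices $m_s$, $(0,1/b_s)$ and $(0,1/d_s)$. Put
$$x^*=\sup_{\mathcal J}x_s,\qquad y^*=\inf_{\mathcal J}y_s .$$
Both are finite and positive, by (7.3) and $\rho>0$. Clearly $\Delta_{\mathcal J}\subset\{x<x^*,\,y>y^*\}$.

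By Steps 1 and 3, no point of $\Delta_{\mathcal I}$ is comparable with a point of $\Delta_{\mathcal J}$. For $s\in\mathcal I$ and $s'\in\mathcal J$, the convex set $\Delta_s-\Delta_{s'}$ therefore lies either in $\{x>0>y\}$ or in $\{x<0<y\}$. Its closure contains $(1/a_s,-1/b_{s'})$, so it lies in the former. As $\Delta_{\mathcal I}$ is open, we get $\Delta_{\mathcal I}\subset\{x>x^*,\,y<y^*\}$. Thus $(x^*,y^*)$ is comparable with no point of $\Delta$.

*Step 5. The barrier.* Let $q=\max_k g_k^+/f_k$, where a term is zero if $g_k\le0$. This function is nonnegative, bounded and locally Lipschitz on $\mathbb R_+^2\setminus\{0\}$. Let $\upsilon:(0,\infty)\to(0,\infty)$ solve
$$\frac{d\log\upsilon}{d\log x}=q(x,\upsilon(x)),\qquad\upsilon(x^*)=y^* .$$
The function $\upsilon$ is nondecreasing, so its graph avoids $\Delta$, by Step 4.

On this graph, $g_k\le qf_k$ for both $k$. This follows from the definition of $q$ if $g_k>0$. It is obvious if $g_k\le0\le qf_k$. In the remaining case, $f_k<0$ and $q=g_l/f_l>0$, where $l$ is the other index. Then $g_k>qf_k$ would give (7.4) for the ordering $(l,k)$, which is impossible outside $\Delta$.

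Along either field, $v=\log y-\log\upsilon(x)$ therefore satisfies $\dot v\le C|v|$ locally. By Gronwall's lemma, the region $\{y\le\upsilon(x)\}$ is positively invariant under both fields, and under their averages.

Finally, $\upsilon(0+)=0$. Indeed, for $0<y_0\le y^*$ and $s\in\mathcal J$, we have $g_s(0,y_0)>g_s(m_s)=0$, so $q(0,y_0)>0$. The differential equation then excludes $\upsilon(0+)=y_0$.

Since $x+y\ge\eta$ on $K$, the nonempty invariant set $K_+\cap\{y\le\upsilon(x)\}$ is bounded away from the $y$-axis. So $x$ has a refuge. ∎
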